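\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\D}{\mathrm{d}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\oB}{\widetilde{\mathfrak{B}}}
\newcommand{\onu}{\widetilde{\nu}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\act}{\triangleleft}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Equivalence of cycles and higher-spin current cohomology\\ in the periodic spinor space}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Conserved charges of the $sp(2M)$ invariant unfolded equations with periodic spinor variables are integrals over cycles of a torus. It is shown that every cycle supports either no charges or all of them. An explicit higher-spin transformation mapping any charged cycle to any other is constructed, which solves the inverse problem posed by Goncharov and Vasiliev. For $M\geq3$, space-like cycles modulo uncharged ones form an irreducible multiplet of dimension $\binom{2M}{M}$ of an $sl(M+1)$ subalgebra of the higher-spin algebra. The current cohomology is found to consist of $\binom{2M}{M}$ copies of the space of charges rather than one. The results are extended to currents of any even rank.
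\end{abstract}

\section{Introduction}

Massless fields of all spins in four dimensions carry an action of $sp(8)$, as was observed by Fronsdal \cite{Fronsdal}. This symmetry, and more generally $sp(2M)$, becomes geometric in the space $\mathcal M_M$ of symmetric matrices $X^{AB}$, $A,B=1\ldots M$ \cite{BLS,V01,V01b} (see \cite{review} for a review). In the unfolded formulation \cite{V01} the whole higher-spin (HS) multiplet is described by one function of $X^{AB}$ and auxiliary spinor variables $Y^A$.

Bilinear conserved charges of this system were found in \cite{V02}. With the help of rank-two fields \cite{rank} they were written in \cite{theta,twistors} as integrals of closed forms in the joint space of $X$ and $Y$. Multilinear charges were studied in \cite{higher,amplitudes} for non-compact spinor space.

The charges for periodic $Y^A$ were constructed by Goncharov and Vasiliev \cite{GV}. In this case the fields live on a torus, and a charge $\langle\Sigma,\eta\rangle$ depends both on a symmetry parameter $\eta$ and on an $M$-cycle $\Sigma$. It was shown in \cite{GV} that every cycle defines a polynomial $p_\Sigma$ such that
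\begin{equation}\label{direct}
\langle\Sigma,\eta\rangle=\langle\sigma_0,p_\Sigma*\eta\rangle ,
\end{equation}
where $\sigma_0$ is the \emph{lower cycle}, which lies in the spinor space. Whether the charges of $\sigma_0$ can be recovered from another cycle was left open, with the remark that non-polynomial parameters might be needed. The polynomials $p_\Sigma$ were listed only for $M=2$, and the final reduction of the parameters to a minimal set was performed on $\sigma_0$. We know of no later work on these problems.

In this paper we solve them for all $M$. The main result is that, for any cycle with $p_\Sigma\neq0$ and any other cycle $\Sigma'$,
\begin{equation}\label{main}
\langle\Sigma',\eta\rangle=\langle\Sigma,\tau_\Sigma*p_{\Sigma'}*\eta\rangle,\qquad
\tau_\Sigma=\frac{\big(e^{-2ia_A\oB^A}-1\big)^{d}}{d!\,\bar p_\Sigma(a)} .
\end{equation}
Here $d\leq M$ is the degree of $p_\Sigma$, $\bar p_\Sigma$ is its part of degree $d$, $a$ is any integer vector with $\bar p_\Sigma(a)\neq0$, and $\oB^A$ are covariant oscillators. Since cycles with $p_\Sigma=0$ carry no charges, the hypothesis cannot be weakened. The element $\tau_\Sigma$ belongs to the original algebra of periodic parameters. By contrast, division by $p_\Sigma$ fails for every higher fundamental cycle, whatever class of functions is allowed.

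We also determine all polynomials $p_\Sigma$. For $M\geq3$, those of the space-like cycles span all polynomials of degree at most $M$ in $M$ variables. Every linear transformation of this space is induced by an element of the HS algebra. As a consequence, charges can be prescribed independently on $\binom{2M}{M}$ cycles, and each class of the current cohomology has a unique representative
\begin{equation}\label{cohintro}
\eta=\sum_{\alpha_1+\ldots+\alpha_M\leq M}\ \prod_{A}\big(e^{-2i\oB^A}-1\big)^{\alpha_A}*f_\alpha ,
\end{equation}
where $\alpha_A\geq0$ and $f_\alpha$ are arbitrary rank-one symmetries. The lower cycle detects only $f_0$. Thus the parameters listed in \cite{GV} describe all charges but only a part of the cohomology.

Both the equivalence of cycles and the description of the cohomology extend to currents of rank $2r$. There the polynomials $p_\Sigma$ are classified by the Young diagrams with at most $r$ rows that fit into the staircase $(M,M-1,\ldots,1)$. Space-like cycles produce all of them if and only if $M>2r$.

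The paper has the following plan. Section 2 recalls periodic fields and currents. In Section 3 the polynomials $p_\Sigma$ are found. Mappings between cycles are constructed in Section 4, and the current cohomology is computed in Section 5. Section 6 deals with higher ranks. Other boundary conditions and remaining questions are discussed in the Conclusion.

\section{Fields and currents}

The material of this section is taken from \cite{twistors,GV}.

\subsection{Fields}

Rank-one fields obey
\begin{equation}
\left(\frac{\partial}{\partial X^{AB}}\pm i\frac{\partial^2}{\partial Y^A\partial Y^B}\right)C^\pm(Y|X)=0 .
\end{equation}
Solutions with period $2\pi$ in each $Y^A$ are
\begin{equation}
C^\pm=\sum_{n\in\Z^M}c^\pm_n\,\theta^\pm_n,\qquad
\theta^\pm_n=\exp\big[\pm i\,(n_An_BX^{AB}+n_AY^A)\big].
\end{equation}
We consider smooth fields. Then $c_n^\pm$ decrease faster than any power of $n$, and all series below can be differentiated and integrated termwise. The amplitudes $c^+$ and $c^-$ are treated as independent.

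The covariant oscillators $\mathcal A_\pm{}^A=Y^A\mp2iX^{AB}\partial/\partial Y^B$ and $\mathcal B^\pm{}_A=\partial/\partial Y^A$ map solutions to solutions. Periodicity is preserved by
\begin{equation}\label{osc}
\mathcal B^\pm{}_A\,\theta^\pm_n=\pm in_A\,\theta^\pm_n,\qquad
e^{\pm ia_A\mathcal A_\pm{}^A}\,\theta^\pm_n=\theta^\pm_{n+a},\qquad a\in\Z^M .
\end{equation}
These operators generate the rank-one symmetry algebras $\HS_\pm$. Composition of operators, which is the star product of their Weyl symbols, is denoted by $*$. We set $\hat m_A=-i\mathcal B^+{}_A$. A general element $f\in\HS_+$ and the associated charge are
\begin{equation}\label{Qf}
f\,\theta^+_m=\sum_k f_k(m)\,\theta^+_{m+k},\qquad
\Q[f]=\sum_{m,k}f_k(m)\,c^+_mc^-_{m+k},
\end{equation}
with finitely many non-zero polynomials $f_k$. The functional $\Q[f]$ determines $f$. These functionals constitute the set of charges obtained in \cite{GV} from the lower cycle.

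\subsection{Currents}

Bilinear currents are labelled by parameters $\eta$ from the HS algebra $\HS=\HS_+\otimes\HS_-$,
\begin{equation}\label{J}
J_\eta=\eta\;C^+(Y_1|X)\,C^-(Y_2|X),\qquad
\eta\;\theta^+_m\theta^-_n=\sum_{k,l}\eta_{kl}(m,n)\,\theta^+_{m+k}\theta^-_{n+l},
\end{equation}
again with finitely many non-zero polynomials $\eta_{kl}$. In the variables $Y_1=V-U$, $Y_2=V+U$,
\begin{equation}\label{modes}
\theta^+_m\theta^-_n=\exp\big[i\nu_A(V^A+\onu_BX^{AB})-i\onu_AU^A\big],\qquad \nu=m-n,\quad\onu=m+n .
\end{equation}
We need the oscillators $\B_A=\mathcal B^-{}_A-\mathcal B^+{}_A$, $\oB_A=\mathcal B^-{}_A+\mathcal B^+{}_A$ and $\oB^A=\frac12(\mathcal A_-{}^A-\mathcal A_+{}^A)$ in the combinations
\begin{equation}
N_A=\tfrac i2\,\B_A,\qquad \hat\nu_A=-i\,\oB_A,\qquad \T^a=e^{-2ia_A\oB^A},\quad a\in\Z^M .
\end{equation}
By \eqref{osc}, $N$ and $\hat\nu$ have eigenvalues $\onu/2$ and $\nu$ on \eqref{modes}, while
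\begin{equation}\label{Taction}
\T^a\,\theta^+_m\theta^-_n=\theta^+_{m+a}\theta^-_{n+a},\qquad N_A*\T^a=\T^a*(N_A+a_A).
\end{equation}
For the unit vectors $e_A$ we write $\T_A=\T^{e_A}$ and $\Delta_A=\T_A-1$. For a multi-index $\alpha$ we use the notation $|\alpha|=\sum_A\alpha_A$, $\Delta^\alpha=\prod_A\Delta_A^{\alpha_A}$ and $\binom n\alpha=\prod_A\binom{n_A}{\alpha_A}$.

\section{Charges}

\subsection{Current forms and period polynomials}\label{sec:forms}

The closed current form of \cite{theta,twistors} is
\begin{equation}\label{Omega}
\Omega(J_\eta)=W^1\wedge\ldots\wedge W^M\,J_\eta\big|_{U=0},\qquad
W^A=\D V^A+i\,\D X^{AB}\frac{\partial}{\partial U^B}=\D V^A+2N_B\,\D X^{AB}.
\end{equation}
It is defined on the torus $\mathbb T$ on which $V^A$ and $X^{AA}$ have period $2\pi$, and $X^{AB}$ with $A\neq B$ have period $\pi$. A cycle means an integral homology class of dimension $M$. As in \cite{GV}, it is called \emph{space-like} if it lies in the subtorus $\mathbb T_0$ of traceless $X$. The \emph{fundamental} cycles are the coordinate subtori of $\mathbb T_0$, for the coordinates $V^A$ together with a lattice basis of the traceless matrices. The lower cycle $\sigma_0$ is $X=0$, and the other ones are called higher.

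Let us recall how the charges are evaluated \cite{GV}. On a single mode,
\begin{equation}\label{Omegamode}
\Omega(\theta^+_m\theta^-_n)=e^{i\nu_Aw^A}\,\D w^1\wedge\ldots\wedge\D w^M,\qquad w^A=V^A+\onu_BX^{AB}.
\end{equation}
If, say, $\nu_1\neq0$, this is the differential of the form $(i\nu_1)^{-1}e^{i\nu_Aw^A}\D w^2\wedge\ldots\wedge\D w^M$, which is globally defined on $\mathbb T$. Hence only the modes with $m=n$ contribute. Let $\rho_\eta(n)$ be the coefficient of $\theta^+_n\theta^-_n$ in $J_\eta$. For any polynomial $p$ put
\begin{equation}\label{pairing}
\langle p,\eta\rangle=\sum_{n\in\Z^M}p(n)\,\rho_\eta(n).
\end{equation}
Then
\begin{equation}\label{period}
\langle\Sigma,\eta\rangle:=\int_\Sigma\frac{\Omega(J_\eta)}{(2\pi)^M}=\langle p_\Sigma,\eta\rangle,\qquad
p_\Sigma(n)=\frac1{(2\pi)^M}\int_\Sigma\ \bigwedge_{A=1}^M\big(\D V^A+2n_B\,\D X^{AB}\big).
\end{equation}
We call $p_\Sigma$ the \emph{period polynomial}. Up to normalization it is the polynomial of \cite{GV} at $\onu=2n$. It has integer coefficients, its degree is at most $M$, and $p_{\sigma_0}=1$.

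A cycle will be called \emph{null} if $p_\Sigma=0$ and \emph{charged} otherwise. Since $\rho_1(n)=c^+_nc^-_n$, a cycle is null exactly when all its charges vanish.

Substitution of \eqref{J} into \eqref{pairing} gives
\begin{equation}\label{explicit}
\langle p,\eta\rangle=\sum_{m,k,l}p(m+k)\,\eta_{kl}(m,m+k-l)\,c^+_mc^-_{m+k-l}.
\end{equation}
Thus $\langle p,\eta\rangle$ is always one of the charges \eqref{Qf}. In particular,
\begin{equation}\label{pf}
\langle p,f\rangle=\Q[\,p(\hat m)*f\,],\qquad f\in\HS_+ .
\end{equation}

\subsection{The space of period polynomials}\label{sec:P}

Let $\PP$ be the complex span of the period polynomials of space-like cycles, and let $D=\dim\PP$. The homology of a torus is the exterior algebra of its tangent space. Therefore $\PP$ is spanned by the determinants
\begin{equation}\label{dets}
\det\big(v_1+X_1n,\ldots,v_M+X_Mn\big),
\end{equation}
where $v_j$ are arbitrary vectors and $X_j$ are arbitrary traceless symmetric matrices. A shift $n\to n+a$ only replaces $v_j$ by $v_j+X_ja$. Hence $\PP$ is translation invariant and, being finite-dimensional, is closed under differentiation.

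\emph{For $M\geq3$ the space $\PP$ consists of all polynomials of degree at most $M$, so that}
\begin{equation}\label{dimP}
D=\binom{2M}{M}.
\end{equation}

Indeed, it suffices to obtain all monomials of degree $M$. For $A\neq B$ the columns
\begin{equation}
u_{AB}=n_Be_A+n_Ae_B,\qquad h_{AB}=n_Ae_A-n_Be_B\qquad\text{(no summation)}
\end{equation}
are allowed in \eqref{dets}. Fix $B\neq C$ and a monomial $n^\beta$ of degree $M-2$. Write it as $\prod_{A\neq B,C}n_{\phi(A)}$, choosing $\phi(A)=A$ whenever $\beta_A>0$ and distributing the remaining factors among the other $A$ arbitrarily. Take the columns $h_{BC}$ and $u_{BC}$, then $h_{AB}$ for those $A\neq B,C$ that have $\beta_A>0$, and finally $u_{A\phi(A)}$ for those $A\neq B,C$ that have $\beta_A=0$. With the rows ordered in the same way the matrix is block triangular. Its first block has determinant $n_B^2+n_C^2$, and the other diagonal entries are $n_{\phi(A)}$. Thus
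\begin{equation}
(n_B^2+n_C^2)\,n^\beta\in\PP .
\end{equation}
For three distinct indices, $2n_A^2=(n_A^2+n_B^2)+(n_A^2+n_C^2)-(n_B^2+n_C^2)$. So $\PP$ contains every monomial of degree $M$ divisible by a square. The only other monomial results from
\begin{equation}
\det(u_{12},u_{23},u_{31},h_{41},\ldots,h_{M1})=2\,n_1\cdots n_M .
\end{equation}

For example, at $M=4$, which corresponds to four-dimensional massless fields, $\mathbb T_0$ has dimension $13$ and $715$ fundamental cycles. There are $70$ independent period polynomials and $645$ independent null cycles.

For $M=1$ the only fundamental cycle is $\sigma_0$. The case $M=2$, where $D=4$, is treated in Section~\ref{sec:M2}. If all cycles of $\mathbb T$ are admitted, \eqref{dimP} holds for every $M$. In that case diagonal $X_j$ give $n_1\cdots n_M$, and the span of \eqref{dets} is invariant under $GL(M)$, which acts irreducibly on homogeneous polynomials of degree $M$.

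\section{Higher-spin equivalence of cycles}

\subsection{Inverse mapping}\label{sec:inverse}

Consider the subalgebra of $\HS$ generated by $N_A$ and $\T^a$. Its elements act on polynomials by
\begin{equation}
\tau=\sum_a\T^a*q_a(N),\qquad (p\act\tau)(n)=\sum_aq_a(n)\,p(n+a).
\end{equation}
By \eqref{Taction}, $\rho_{\T^a*\eta}(n)=\rho_\eta(n-a)$. Also $\rho_{q(N)*\eta}(n)=q(n)\rho_\eta(n)$. A shift of the summation variable in \eqref{pairing} then gives the basic identity
\begin{equation}\label{adjoint}
\langle p,\tau*\eta\rangle=\langle p\act\tau,\eta\rangle .
\end{equation}
Since $\langle p,1\rangle$ determines $p$, it follows that $\act$ is a right action. Relation \eqref{direct} is the case $p=1$, $\tau=p_\Sigma(N)$. It uses only the operators $N_A$, which raise the degree. The differences $\T^a-1$ lower it.

\emph{Let $\Sigma$ be a charged cycle, $d$ the degree of $p_\Sigma$, and $\bar p_\Sigma$ its homogeneous part of degree $d$. Choose $a\in\Z^M$ with $\bar p_\Sigma(a)\neq0$ and set}
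\begin{equation}\label{tau}
\tau_\Sigma=\frac{(\T^a-1)^d}{d!\,\bar p_\Sigma(a)} .
\end{equation}
\emph{Then, for every parameter $\eta$ and every cycle $\Sigma'$,}
\begin{equation}\label{inverse}
\langle\sigma_0,\eta\rangle=\langle\Sigma,\tau_\Sigma*\eta\rangle,\qquad
\langle\Sigma',\eta\rangle=\langle\Sigma,\tau_\Sigma*p_{\Sigma'}(N)*\eta\rangle .
\end{equation}

Indeed, $a$ exists because a non-zero polynomial cannot vanish on all of $\Z^M$. For fixed $n$, the function $p_\Sigma(n+sa)$ is a polynomial in $s$ of degree $d$ with leading coefficient $\bar p_\Sigma(a)$. Its $d$-th finite difference equals $d!\,\bar p_\Sigma(a)$. Hence $p_\Sigma\act\tau_\Sigma=1$, and \eqref{inverse} follows from \eqref{adjoint}.

In particular, $\Q[f]=\langle\Sigma,\tau_\Sigma*f\rangle$, so every charged cycle supports the complete set of charges. Lowering a polynomial to a constant in this way is the step familiar from the proof that the Weyl algebra is simple.

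The operators $\T^a$ have a geometric meaning. The map
\begin{equation}\label{twist}
g_a:\ (V^A,X^{AB})\mapsto(V^A+2X^{AB}a_B,\;X^{AB})
\end{equation}
preserves the period lattice for $a\in\Z^M$. It is therefore a diffeomorphism of $\mathbb T$ and of $\mathbb T_0$, analogous to a Dehn twist. By \eqref{Omegamode}, $\Omega(J_{\T^a*\eta})=g_a^*\,\Omega(J_\eta)$. The relation $p_\Sigma\act\tau_\Sigma=1$ says that, modulo null cycles,
\begin{equation}
\sum_{s=0}^d(-1)^{d-s}\binom ds\,g_{sa}(\Sigma)=d!\,\bar p_\Sigma(a)\,\sigma_0 .
\end{equation}
The lower cycle is fixed by all $g_a$. This is why the factors $\T^a$ drop out of the charges on $\sigma_0$, although they matter on other cycles.

\subsection{Obstruction to division}

Relation \eqref{direct} suggests another way to the inverse, namely to solve $\eta=p_\Sigma(N)*\eta'$ in a larger class of parameters \cite{GV}. Suppose that $p_\Sigma(n_0)=0$ for some $n_0\in\Z^M$. Then the mode $\theta^+_{n_0}\theta^-_{n_0}$ is absent from the image of $p_\Sigma(N)$, so already for $\eta=1$ there is no solution in any class of operators on periodic currents. This applies to all higher fundamental cycles, because their polynomials are homogeneous of positive degree and vanish at $n_0=0$.

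If $p_\Sigma$ has no integer zeros, then $|p_\Sigma|\geq1$ on $\Z^M$. Any bounded function $\varphi$ equal to $1/p_\Sigma$ on $\Z^M$ then gives $\langle\Sigma,\varphi(N)*\eta\rangle=\langle\sigma_0,\eta\rangle$. Thus \emph{division recovers all charges if and only if the equation $p_\Sigma(n)=0$ has no integer solutions.}

No algorithm can test this condition for all $M$ and $\Sigma$. Given any polynomial with integer coefficients, choose $M\geq3$ not smaller than its degree and its number of variables. By Section~\ref{sec:P}, linear algebra over $\mathbb Q$ produces a space-like cycle whose period polynomial is a non-zero multiple of it. A test would therefore decide solvability of Diophantine equations, which is impossible by Matiyasevich's theorem \cite{Mat}. Formula \eqref{inverse} does not depend on the zeros of $p_\Sigma$.

\subsection{Dual parameters}\label{sec:dual}

One can also single out one cycle while annihilating the others. The construction uses only that $\PP$ is finite-dimensional and translation invariant.

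Let $p_1,\ldots,p_D$ be a basis of $\PP$. The functionals $p\mapsto p(a)=(p\act\T^a)(0)$ with $a\in\Z^M$ span the dual space. Hence there are finite linear combinations $\tau_j$ of the $\T^a$, with constant coefficients, such that
\begin{equation}\label{tauj}
(p_i\act\tau_j)(0)=\delta_{ij}.
\end{equation}
Define the polynomial matrix $G_{ij}(n)=(p_i\act\tau_j)(n)$. For fixed $n$ the polynomial $x\mapsto p_i(x+n)$ belongs to $\PP$. By \eqref{tauj} its expansion in the basis is
\begin{equation}
p_i(x+n)=\sum_jG_{ij}(n)\,p_j(x).
\end{equation}
So $G(n)G(n')=G(n+n')$ and $G(0)=1$. The inverse matrix $G(-n)$ is therefore polynomial as well, and the elements
\begin{equation}\label{chi}
\chi_i=\sum_j\tau_j*G_{ji}(-N)
\end{equation}
belong to $\HS$. They satisfy
\begin{equation}\label{chidual}
(p_l\act\chi_i)(n)=\sum_jG_{lj}(n)\,G_{ji}(-n)=\delta_{li}.
\end{equation}
The element $\chi_i*p_j(N)$ sends $p_i$ to $p_j$ and the other basis polynomials to zero. Hence \emph{every linear transformation of the space of cycles modulo null cycles is induced by an element of the HS algebra.}

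For $M\geq3$ take the basis $p_\beta=\binom n\beta$, $|\beta|\leq M$. Since $p_\beta\act\Delta^\alpha=\binom n{\beta-\alpha}$, which is zero unless $\alpha\leq\beta$ componentwise, one can take
\begin{equation}\label{explicitdual}
\tau_\alpha=\Delta^\alpha,\qquad
\chi_\beta=\sum_{\alpha\geq\beta,\ |\alpha|\leq M}\Delta^\alpha*\binom{-N}{\alpha-\beta}.
\end{equation}

\subsection{The $sl(M+1)$ multiplet of cycles}

For $M\geq3$ a finite-dimensional subalgebra already acts irreducibly on $\PP$. To see this we use the finite-difference realization of the Heisenberg algebra due to Smirnov and Turbiner \cite{ST}. By \eqref{Taction}, the operators $Z_A=\T_A^{-1}*N_A$ (no summation) commute with each other and obey $[Z_A,\Delta_B]_*=\delta_{AB}$. Consider
\begin{equation}\label{sl}
\Delta_A,\qquad \Delta_A*Z_B-\frac M{M+1}\,\delta_{AB},\qquad \Big(\sum_B\Delta_B*Z_B-M\Big)*Z_A .
\end{equation}
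Identify the falling factorial $\prod_An_A(n_A-1)\cdots(n_A-\alpha_A+1)$ with the monomial $z^\alpha$. Then $\Delta_A$ acts as $\partial_A=\partial/\partial z_A$, and $Z_A$ acts as multiplication by $z_A$. Since the action is from the right, the elements \eqref{sl} become
\begin{equation}
\partial_A,\qquad z_B\partial_A-\frac M{M+1}\,\delta_{AB},\qquad z_A\Big(\sum_Bz_B\partial_B-M\Big).
\end{equation}
These are the generators of $sl(M+1)$ on homogeneous polynomials of degree $M$ in $z_0,\ldots,z_M$, written at $z_0=1$. Their commutators follow from the Heisenberg relations alone, so \eqref{sl} span an $sl(M+1)$ subalgebra of $\HS$.

Thus \emph{complex combinations of space-like cycles, modulo null cycles, form the irreducible module of symmetric rank-$M$ tensors of $sl(M+1)$.} The lower cycle is its lowest-weight vector.

\section{Current cohomology}

\subsection{General closed forms}\label{sec:koszul}

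First we check that nothing is lost by the Ansatz \eqref{Omega}. Consider all finite sums of the form
\begin{equation}\label{general}
\omega=\sum e^{i(P_AV^A+P_{AB}X^{AB})}\;\psi\;J_\eta\big|_{U=0},
\end{equation}
where the exponentials are single-valued on $\mathbb T$, $\psi$ are constant differential forms, and $\eta\in\HS$. Derivatives of currents are included, since on shell they act as elements of $\HS$.

\emph{A form \eqref{general} that is closed on $\mathbb T$ for all fields is the differential of a form \eqref{general} if its degree is less than $M$. If its degree is $M$, it equals some $\Omega(J_\eta)$ up to such a differential.}

To show this, note first that the terms of \eqref{general} obey no hidden relations. Take the fields to be a single mode \eqref{modes}. A term in which $\eta$ shifts $(\nu,\onu)$ by $(s,\tilde s)$ has frequency $\nu+s+P$ in $V$ and frequency $(\nu+s)_{(A}(\onu+\tilde s)_{B)}+P_{AB}$ in $X$. As polynomials in $m,n$, these frequencies determine $s$, $\tilde s$, $P_A$ and $P_{AB}$. So, outside a proper algebraic subset of the pairs $(m,n)$, different terms have different frequencies. If $\omega$ vanishes for all fields, their polynomial coefficients must vanish separately.

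Hence each set of $P_A,P_{AB}$ can be considered on its own. By \eqref{modes}, the differential acts on it as left multiplication by
\begin{equation}\label{koszul}
i(\hat\nu_A+P_A)\,W^A+i(P_{AB}-P_AN_B-P_BN_A)\,\D X^{AB}.
\end{equation}
The algebra $\HS$ is a free left module over the polynomials in the commuting operators $\hat\nu_A,N_A$, with the shifts as a basis. The one-forms $W^A,\D X^{AB}$ can replace $\D V^A,\D X^{AB}$ as independent odd variables. Thus \eqref{koszul} is a Koszul differential with affine coefficients.

Let $\kappa$ be the rank of the linear parts of these coefficients. An affine change of the even variables and a linear change of the odd ones bring \eqref{koszul} to the form $x_1\psi^1+\ldots+x_\kappa\psi^\kappa+\psi^0$, where $\psi^0$ is a constant combination of the remaining odd variables. If $\psi^0\neq0$, there is no cohomology. If $\psi^0=0$, the cohomology is represented by $\psi^1\wedge\ldots\wedge\psi^\kappa$ times polynomials in the remaining even and odd variables (see e.g.\ Chapter 17 of \cite{Eisenbud}).

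If the vector $P_A$ is non-zero, the map $N\mapsto P_AN_B+P_BN_A$ is injective. Then $\kappa=2M$, and there is no cohomology in degrees up to $M$. If $P_A=0$ and $P_{AB}\neq0$, then $\psi^0\neq0$. If both vanish, then $\kappa=M$, and the cohomology starts in degree $M$ with the forms $W^1\wedge\ldots\wedge W^MJ_\eta$. This proves the statement.

\subsection{Non-trivial parameters}\label{sec:coh}

Two parameters will be called \emph{equivalent} if, for all fields, their current forms differ by an exact form on $\mathbb T_0$. The classes of equivalent parameters make up the current cohomology. By de Rham's theorem, $\eta$ is equivalent to zero if and only if $\langle p,\eta\rangle=0$ for all $p\in\PP$. By Section~\ref{sec:P}, for $M\geq3$ this is the same as exactness on the whole of $\mathbb T$.

\emph{For any $g_1,\ldots,g_D\in\HS_+$ there is exactly one class of parameters with $\langle p_i,\eta\rangle=\Q[g_i]$, and all classes arise in this way. Each class has a unique representative of each of the two forms}
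\begin{equation}\label{reps}
\eta=\sum_{i=1}^D\chi_i*g_i,\qquad\qquad \eta=\sum_{j=1}^D\tau_j*f_j,\qquad g_i,f_j\in\HS_+ .
\end{equation}

Indeed, by \eqref{explicit} any parameter has $\langle p_i,\eta\rangle=\Q[g_i]$ with uniquely determined $g_i$, and the $g_i$ determine its class. By \eqref{adjoint}, \eqref{chidual} and \eqref{pf}, the first expression in \eqref{reps} has exactly these charges. For the second one,
\begin{equation}
\Big\langle p_i,\sum_j\tau_j*f_j\Big\rangle=\sum_j\langle G_{ij},f_j\rangle=\Q\Big[\sum_jG_{ij}(\hat m)*f_j\Big].
\end{equation}
It therefore lies in the same class if and only if $f_j=\sum_iG_{ji}(-\hat m)*g_i$.

The current cohomology is thus a free right $\HS_+$-module of rank $D$. If the $p_i$ are chosen to be period polynomials of cycles, the first formula in \eqref{reps} gives a single current with arbitrarily prescribed charges on these $D$ cycles. For $M\geq3$ the second formula together with \eqref{explicitdual} gives \eqref{cohintro}.

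For $M\geq3$ \emph{the trivial parameters are exactly the elements of}
\begin{equation}\label{kernel}
\sum_A\oB_A*\HS+\sum_{|\alpha|=M+1}\Delta^\alpha*\HS .
\end{equation}
These are trivial because $\rho_{\oB_A*\eta}=0$ and because $\Delta^\alpha$ with $|\alpha|=M+1$ annihilates $\PP$. Conversely, write any parameter as a sum of polynomials in $\hat\nu,\hat m$ standing to the left of shifts. Modulo the first sum in \eqref{kernel} one can set $\hat\nu=0$, which leaves a sum of terms $\T^a*f$ with $f\in\HS_+$. Modulo the second sum, $\T^a$ can be replaced by its Taylor polynomial $\sum_{|\alpha|\leq M}\binom a\alpha\Delta^\alpha$. The result has the form \eqref{cohintro}, so it is trivial only if it is zero.

Let us compare this with \cite{GV}. Triviality of the $\oB_A$-dependence was shown there. The remaining parameters were reduced to a set of $\Z_2^M$-graded ones, which are in one-to-one correspondence with the charges $\Q[f]$ on $\sigma_0$. This set does not exhaust the cohomology. For instance, $\eta=\Delta_A$ has zero charge on $\sigma_0$, while on a cycle with $p_\Sigma\propto n_A$ it gives a non-zero multiple of the electric charge $\sum_nc^+_nc^-_n$.

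\subsection{$M=2$ example}\label{sec:M2}

On $\mathbb T_0$ put $X^{11}=-X^{22}=z$ and $X^{12}=y$, with periods $2\pi$ and $\pi$. The integrand in \eqref{period} is
\begin{equation}
(\D V^1+2n_1\D z+2n_2\D y)\wedge(\D V^2+2n_1\D y-2n_2\D z).
\end{equation}
The six fundamental cycles have period polynomials
\begin{equation}
\begin{gathered}
p_{V^1V^2}=1,\qquad p_{V^1y}=n_1,\qquad p_{zV^2}=2n_1,\\
p_{yV^2}=n_2,\qquad p_{V^1z}=-2n_2,\qquad p_{zy}=2(n_1^2+n_2^2),
\end{gathered}
\end{equation}
in agreement with \cite{GV}. So $D=4$, and there are two independent null cycles. For the basis $1,n_1,n_2,n_1^2+n_2^2$, condition \eqref{tauj} is solved by the central differences
\begin{equation}
1,\qquad \tfrac12\big(\T_A-\T_A^{-1}\big)=-i\sin2\oB^A,\qquad
\tfrac14\sum_A\big(\T_A+\T_A^{-1}-2\big)=-\sum_A\sin^2\oB^A .
\end{equation}
These four parameters generate the current cohomology over $\HS_+$. In particular,
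\begin{equation}
\eta=-\tfrac12\big(\sin^2\oB^1+\sin^2\oB^2\big)*f
\end{equation}
gives the charge $\Q[f]$ on the cycle $zy$, which has no spinor directions, and zero on the other five fundamental cycles. For $f=1$ this includes the contribution $c^+_0c^-_0$, which division by $p_{zy}$ cannot produce.

\section{Higher ranks}

\subsection{Multilinear charges}

Take $r$ independent pairs of fields $C^\pm_I$, $I=1\ldots r$, with spinor variables $U_I,V_I$ and a common $X$. Their product, acted on by $\eta\in\HS^{\otimes r}$, is a current $J_\eta$ of rank $2r$ in the sense of \cite{rank,higher}. On the torus with coordinates $V_I^A,X^{AB}$ consider the $rM$-form
\begin{equation}\label{Omegar}
\Omega_r(J_\eta)=\bigwedge_{I,A}\Big(\D V_I^A+i\,\D X^{AB}\frac{\partial}{\partial U_I^B}\Big)J_\eta\Big|_{U_I=0}.
\end{equation}
On a single mode it is a product of $r$ forms \eqref{Omegamode}. Hence it is closed, and it is exact unless all $\nu^I$ vanish. Its periods are given by \eqref{pairing} with $n\in\Z^{rM}$ and
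\begin{equation}\label{periodr}
p_\Sigma(n)=\frac1{(2\pi)^{rM}}\int_\Sigma\ \bigwedge_{I,A}\big(\D V_I^A+2n^I_B\,\D X^{AB}\big).
\end{equation}
Let $\PP_r$ be the span of these polynomials over all cycles, and $\PP^0_r$ the span over the space-like ones. Both spaces are finite-dimensional, and both are translation invariant by the argument of Section~\ref{sec:P}. No other property of $\PP$ was used to derive \eqref{inverse}, \eqref{chidual} and \eqref{reps}.

Therefore \emph{at rank $2r$ all charged cycles are again related by \eqref{inverse}, and the cohomology of the forms \eqref{Omegar} is a free right $\HS_+^{\otimes r}$-module.} Its rank is $\dim\PP_r$ on the full torus and $\dim\PP^0_r$ on the space-like one.

\subsection{Period polynomials}

Let $E=\CC^M$ and $F=\CC^r$, so that $X\in S^2E$ and $n\in E^*\otimes F^*$. We use the Cauchy decompositions under $GL(E)\times GL(F)$ (see e.g.\ Chapter 2 of \cite{Weyman}),
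\begin{equation}\label{Cauchy}
S^k(E\otimes F)=\bigoplus_{|\lambda|=k}S_\lambda E\otimes S_\lambda F,\qquad
\Lambda^k(E^*\otimes F)=\bigoplus_{|\lambda|=k}S_{\lambda'}E^*\otimes S_\lambda F .
\end{equation}
Here $S_\lambda$ denotes tensors with the Young diagram $\lambda$, and $\lambda'$ is the transposed diagram. The first formula splits the polynomials in $n$ into pairwise inequivalent irreducible modules $\mathcal V_\lambda=S_\lambda E\otimes S_\lambda F$, where $\lambda$ has at most $\min(r,M)$ rows.

\emph{The period polynomials correspond to those diagrams that fit into the staircase:}
\begin{equation}\label{staircase}
\PP_r=\bigoplus_{\lambda\subset(M,M-1,\ldots,1)}\mathcal V_\lambda .
\end{equation}

Indeed, expansion of \eqref{periodr} in $\D V$ shows that $\PP_r$ is spanned by $1$ and the minors of all sizes of the linear map
\begin{equation}
L(n):\ S^2E\to E\otimes F^*,\qquad X^{AB}\mapsto X^{AB}n^I_B .
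\end{equation}
The minors of size $k$ span the image of an equivariant map
\begin{equation}
\Lambda^k(S^2E)\otimes\Lambda^k(E^*\otimes F)\to S^k(E\otimes F).
\end{equation}
Hence $\PP_r$ is a sum of some of the $\mathcal V_\lambda$.

Suppose that $\mathcal V_\lambda$ occurs. Comparing the $GL(F)$ types in \eqref{Cauchy}, we see that $S_\lambda E$ is contained in $\Lambda^k(S^2E)\otimes S_{\lambda'}E^*$. The highest weight of any component of this product is the highest weight $(-\lambda'_M,\ldots,-\lambda'_1)$ of the second factor plus a weight of the first. Every entry of a weight of $\Lambda^k(S^2E)$ is at most $M+1$, because a given index appears twice in one basis element of $S^2E$ and once in $M-1$ others. Hence
\begin{equation}\label{ineq}
\lambda_j+\lambda'_{M+1-j}\leq M+1,\qquad j=1\ldots M .
\end{equation}
If $\lambda_j\geq M+2-j$ for some $j$, then $\lambda'_{M+1-j}\geq j$, contrary to \eqref{ineq}. So $\lambda$ fits into the staircase.

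Conversely, let $\lambda$ fit into the staircase and have at most $r$ rows. Select the rows $(I,A)$ of $L(n)$ with $M-\lambda_I<A\leq M$. All of them have $A\geq I$, so the coordinates $X^{IA}$ with the same labels are distinct. Take them as the columns. The resulting minor equals $1$ at $n^I_A=\delta^I_A$ and has degree $\lambda_I$ in $n^I$. It is unchanged by $n^I\to n^I+s\,n^{I'}$ with $I'<I$, which only adds to each row $(I,A)$ a multiple of the selected row $(I',A)$. It is thus a non-zero highest-weight vector of weight $\lambda$ for $GL(F)$, and so lies in $\mathcal V_\lambda$. By irreducibility $\mathcal V_\lambda\subset\PP_r$, which proves \eqref{staircase}.

For $r\leq M$ the largest diagram is $\delta=(M,M-1,\ldots,M-r+1)$. It has
\begin{equation}\label{top}
k=rM-\tfrac12\,r(r-1)
\end{equation}
cells. This is the degree of the closed forms in $\mathcal M_M$ found for rank $2r$ in \cite{higher}.

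\subsection{Space-like cycles}

The condition $M\geq3$ of Section~\ref{sec:P} is the first case of the following rule: \emph{$\PP_r^0=\PP_r$ if and only if $M>2r$.}

The space $\PP^0_r$ is spanned by $1$ and the minors of $L(n)$ restricted to traceless matrices. For $r\geq M$ the minors of size $\dim S^2E$ are lost under this restriction, so assume $r<M$. For a complex $n$ of rank $r$, let $R\subset E$ be the common kernel of the covectors $n^I$. Then $\dim R=M-r$ and $\ker L(n)=S^2R$, so $L(n)$ has rank $k$ given by \eqref{top}. The trace $t$ is a non-degenerate quadratic form on $E$. It vanishes on $S^2R$ exactly when $R$ is isotropic.

If $M\leq2r$, an isotropic $R$ exists. For the corresponding $n$ the restriction of $L(n)$ to traceless matrices has rank $k-1$. All homogeneous elements of $\PP^0_r$ of degree $k$ vanish at this $n$, while some of those in $\PP_r$ do not.

Now let $M>2r$, so that no $R$ is isotropic. Then $t$ defines a nowhere vanishing section of the bundle $\mathcal E=S^2R^*$ over the Grassmannian of subspaces $R$. With $q=\operatorname{rank}\mathcal E=\dim S^2E-k$, the sequence of bundles
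\begin{equation}\label{seq}
0\to\Lambda^0\mathcal E\xrightarrow{\,t\wedge\,}\Lambda^1\mathcal E\xrightarrow{\,t\wedge\,}\ldots\xrightarrow{\,t\wedge\,}\Lambda^q\mathcal E\to0
\end{equation}
is exact. Each term is a direct sum of bundles $S_\mu R^*$. By the Borel--Weil--Bott theorem \cite{Bott} (see Chapter 4 of \cite{Weyman}), for any Young diagram $\mu$ the bundle $S_\mu R^*$ has no higher cohomology, and its holomorphic sections are the restrictions of elements of $S_\mu E^*$. Hence \eqref{seq} remains exact on sections. In particular, every $q$-form on $S^2E$ coincides on all the subspaces $S^2R$ with a form $t\wedge\zeta$, where $\zeta\in\Lambda^{q-1}(S^2E^*)$.

A volume form on $S^2E$ identifies $\xi\in\Lambda^k(S^2E)$ with a $q$-form $\hat\xi$. Under this identification $\xi$ is built from traceless matrices if and only if $\hat\xi$ is divisible by $t$. Also, $\Lambda^kL(n)\,\xi$ depends on $\xi$ only through the restriction of $\hat\xi$ to $\ker L(n)=S^2R$. So for every $\xi$ there is a $\xi_0$ built from traceless matrices such that $\Lambda^kL(n)\,\xi=\Lambda^kL(n)\,\xi_0$ for all $n$ of rank $r$, and by continuity for all $n$. Thus $\PP^0_r$ contains all minors of size $k$, that is, $\mathcal V_\delta$.

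Being translation invariant, $\PP^0_r$ also contains the span of all derivatives of $\mathcal V_\delta$, which is a sum of some of the $\mathcal V_\lambda$. By a theorem of De Concini, Eisenbud and Procesi \cite{DEP}, the ideal generated by $\mathcal V_\lambda$ is $\bigoplus_{\mu\supset\lambda}\mathcal V_\mu$. For $\lambda\subset\delta$ it contains $\mathcal V_\delta$. In the Fock scalar product, differentiation is adjoint to multiplication and different $\mathcal V_\lambda$ are orthogonal. It follows that $\mathcal V_\lambda$ is not orthogonal to the derivatives of $\mathcal V_\delta$, and hence belongs to their span. This gives $\PP^0_r=\PP_r$.

\section{Conclusion}

The lower cycle is not distinguished by the charges it supports. Every cycle on which the electric charge is not identically zero supports all of them, and any two such cycles are related in both directions by the finite expression \eqref{main}. What distinguishes the lower cycle is its invariance under the twists \eqref{twist}. Because of this invariance it detects only one of the copies of the charge space in the current cohomology. For the four-dimensional HS multiplet there are $70$ such copies.

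The results carry over to two related settings mentioned in \cite{GV}. The dual current forms result from the exchange $U\leftrightarrow V$. This is the reflection $Y_1\to-Y_1$, which replaces $c^+_m$ by $c^+_{-m}$ and acts on $\HS$ by an automorphism, so all statements hold for the dual charges. For quasi-periodic fields, including anti-periodic ones, the mode numbers run over $\Z^M+\gamma$ with a fixed real vector $\gamma$. By \eqref{Omegamode}, their current forms are the pull-backs of the periodic ones under $V\to V+2X\gamma$, so all statements hold on the correspondingly sheared torus.

Two questions about higher ranks are not settled here. For $r\geq2$ and $M\leq2r$ we have shown that $\PP^0_r$ is smaller than $\PP_r$, but have not computed it. Also, the classification of all closed forms in Section~\ref{sec:koszul} concerns bilinear currents only. At higher rank there are further closed forms, such as those of \cite{higher}, whose periods on the torus remain to be studied.

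\begin{thebibliography}{99}

\bibitem{Fronsdal}
C.~Fronsdal, ``Massless particles, orthosymplectic symmetry and another type of Kaluza--Klein theory,'' in \emph{Essays on Supersymmetry}, Reidel (1986), 163--265.

\bibitem{BLS}
I.~A.~Bandos, J.~Lukierski and D.~P.~Sorokin, ``Superparticle models with tensorial central charges,'' Phys.\ Rev.\ D {\bf 61}, 045002 (2000) [hep-th/9904109].

\bibitem{V01}
M.~A.~Vasiliev, ``Conformal higher spin symmetries of 4d massless supermultiplets and $osp(L,2M)$ invariant equations in generalized (super)space,'' Phys.\ Rev.\ D {\bf 66}, 066006 (2002) [hep-th/0106149].

\bibitem{V01b}
M.~A.~Vasiliev, ``Relativity, causality, locality, quantization and duality in the $Sp(2M)$ invariant generalized space-time,'' hep-th/0111119.

\bibitem{review}
D.~Sorokin and M.~Tsulaia, ``Higher spin fields in hyperspace. A review,'' Universe {\bf 4}, 7 (2018) [arXiv:1710.08244].

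\bibitem{V02}
M.~A.~Vasiliev, ``Higher spin conserved currents in $Sp(2M)$ symmetric space-time,'' Russ.\ Phys.\ J.\ {\bf 45}, 670 (2002) [hep-th/0204167].

\bibitem{rank}
O.~A.~Gelfond and M.~A.~Vasiliev, ``Higher rank conformal fields in the $Sp(2M)$ symmetric generalized space-time,'' Theor.\ Math.\ Phys.\ {\bf 145}, 1400 (2005) [hep-th/0304020].

\bibitem{theta}
O.~A.~Gelfond and M.~A.~Vasiliev, ``Higher spin fields in Siegel space, currents and theta functions,'' JHEP {\bf 0903}, 125 (2009) [arXiv:0801.2191].

\bibitem{twistors}
O.~A.~Gelfond and M.~A.~Vasiliev, ``Operator algebra of free conformal currents via twistors,'' Nucl.\ Phys.\ B {\bf 876}, 871 (2013) [arXiv:1301.3123].

\bibitem{higher}
O.~A.~Gelfond and M.~A.~Vasiliev, ``Higher-rank fields and currents,'' JHEP {\bf 1610}, 067 (2016) [arXiv:1312.6673].

\bibitem{amplitudes}
Y.~O.~Goncharov and M.~A.~Vasiliev, ``Scattering amplitudes as multi-particle higher-spin charges in the correspondence space,'' arXiv:1810.11140.

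\bibitem{GV}
Y.~O.~Goncharov and M.~A.~Vasiliev, ``Higher-spin fields and charges in the periodic spinor space,'' J.\ Phys.\ A {\bf 50}, 275401 (2017) [arXiv:1611.09102].

\bibitem{Mat}
Yu.~V.~Matiyasevich, ``Enumerable sets are Diophantine,'' Soviet Math.\ Dokl.\ {\bf 11}, 354 (1970).

\bibitem{ST}
Yu.~Smirnov and A.~Turbiner, ``Lie-algebraic discretization of differential equations,'' Mod.\ Phys.\ Lett.\ A {\bf 10}, 1795 (1995) [funct-an/9501001].

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer (1995).

\bibitem{Weyman}
J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press (2003).

\bibitem{Bott}
R.~Bott, ``Homogeneous vector bundles,'' Ann.\ of Math.\ {\bf 66}, 203 (1957).

\bibitem{DEP}
C.~De Concini, D.~Eisenbud and C.~Procesi, ``Young diagrams and determinantal varieties,'' Invent.\ Math.\ {\bf 56}, 129 (1980).

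\end{thebibliography}
\end{document}
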